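\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\rec}{\mathsf{rec}\,}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ax}[1]{\textup{(\textsf{#1})}}

\title{Finite Proofs for the Bisimilarity Distance on Markov Chains,\\ with and without Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bacci, Bacci, Larsen, and Mardare axiomatized the bisimilarity distance on finite labelled Markov chains. Their system has an infinitary axiom, and their completeness theorem concerns equations without hypotheses. We replace the infinitary axiom by one axiom with a single hypothesis. Every true upper bound on the distance then has a finite proof, for every discount factor in $(0,1]$. With a coinductive rule, the same holds for a wide class of branching types, including probabilistic automata.

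We then study inferences with hypotheses, for the undiscounted distance. For hypotheses between variables we show that the known axioms are incomplete, and we complete them. The proof characterizes the finite metric spaces that embed almost isometrically into Markov chains. For arbitrary hypotheses the valid inferences are not recursively enumerable, so no effective finitary axiomatization exists.
\end{abstract}

\section{Introduction}

Milner~\cite{Mil84} captured bisimilarity of finite-state processes by a few equations and a rule for solving guarded recursion. Stark and Smolka~\cite{SS00} carried his result over to labelled Markov chains. In both systems every true equation has a finite proof. For Markov chains, however, an equivalence can be destroyed by the smallest perturbation of the probabilities. The bisimilarity distance of Desharnais et al.~\cite{DGJP04} measures instead how far apart two chains are.

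Mardare, Panangaden, and Plotkin~\cite{MPP16} introduced a logic for such distances, in which $t\equiv_\e s$ says that the distance is at most $\e$. In this logic Bacci, Bacci, Larsen, and Mardare~\cite{BBLM18} gave a sound and complete system for the bisimilarity distance between recursive terms. Their proof approaches the distance from above and passes to the limit with the axiom \ax{Arch}, which has infinitely many hypotheses. Even two one-state chains can require an infinite proof. Moreover, completeness is proved only for equations, while the logic is one of inferences $\Gamma\vdash t\equiv_\e s$. They leave other kinds of systems, such as Segala's, for future work.

The same infinitary logic has since been used for discounted distances of regular expressions~\cite{Roz24} and nondeterministic processes~\cite{RPSZ26}, and for nondeterminism with probability in the absence of recursion~\cite{MV20,MSV21}. Recursion has also been treated through Banach's theorem~\cite{BMPP18,MPP21,BM25}, which needs a contraction. Earlier, Larsen et al.~\cite{LFT11} gave special-purpose recursion rules for weighted transition systems. Mio~\cite{Mio25} and Mio and Riba~\cite{MR26} study \emph{compact} theories, in which \ax{Arch} is redundant. Their examples, such as convex algebras, have no recursion operator.

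In this paper we ask how much of the quantitative theory of Markov chains can be derived by finite proofs. We obtain four results.
\begin{enumerate}
\item In the system of~\cite{BBLM18}, \ax{Arch} can be replaced by a quantitative congruence axiom for recursion. The new system is finitary, sound, and complete for every discount factor (Theorems~\ref{th:sound} and~\ref{th:complete}).
\item Finite proofs suffice for guarded recursion over any compact theory of branching that satisfies a locality condition (Theorem~\ref{th:generic}). This covers the undiscounted distance on probabilistic automata, where approximation from above fails.
\item For \emph{basic} inferences, whose hypotheses relate variables, the axioms of~\cite{BBLM18} are incomplete (Example~\ref{ex:star}). One further axiom scheme gives completeness, with \ax{Arch} used only in the last step (Theorem~\ref{th:basic}).
\item For arbitrary inferences no effective finitary system is sound and complete (Theorem~\ref{th:undec}).
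\end{enumerate}
The last two results concern the undiscounted distance. We do not know whether the last use of \ax{Arch} in the third can be avoided.

Several ideas come from elsewhere. Our two principles for recursion are metric analogues of the subtyping rules of Amadio and Cardelli~\cite{AC93} and of Brandt and Henglein~\cite{BH98}. Lemma~\ref{lem:decomp} is a syntactic form of the coupling characterization of Chen et al.~\cite{CBW12}. Calculi parametrized by an algebraic theory are due to Schmid et al.~\cite{SRSR22}. Section~\ref{sec:basic} uses Khot and Naor's embedding of quotients by codes~\cite{KN06}, systems of partial bijections like those of Otto~\cite{Ott17}, and a counting argument of Kapovich~\cite{Kap12}. Section~\ref{sec:undec} is inspired by Narendran's encoding of Hilbert's tenth problem in linear equations over polynomials~\cite{Nar96}. A different problem about this distance, its minimization over strategies, was shown undecidable by Kiefer and Tang~\cite{KT24}.

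\paragraph{Synopsis.}
Section~\ref{sec:prelim} fixes notation and states the results we rely on. Section~\ref{sec:fin} gives the finitary axiomatization, and Section~\ref{sec:generic} treats other branching types. Sections~\ref{sec:basic} and~\ref{sec:undec} deal with basic and arbitrary inferences. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries and Notation}\label{sec:prelim}

Pseudometrics are $1$-bounded and ordered pointwise, and distributions are finitely supported. The Kantorovich distance $\K(d)(\mu,\nu)$ is the minimum of $\sum d(x,y)\omega(x,y)$ over the couplings $\omega$ of $\mu$ and $\nu$. A \emph{partial coupling} is a nonnegative $\omega$ whose marginals are at most $\mu$ and $\nu$. It extends to a coupling, so
\begin{equation}\label{eq:partial}
1-\K(d)(\mu,\nu)=\max_{\omega\text{ partial}}\ \sum_{x,y}\bigl(1-d(x,y)\bigr)\,\omega(x,y).
\end{equation}
A (partial) coupling of the images of $\mu,\nu$ under two maps is the image of a (partial) coupling of $\mu,\nu$.

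\subsection{Terms and the Bisimilarity Distance}

Fix countably infinite sets of labels $a,b,\dots$ and names $X,Y,\dots$, and a discount factor $\lambda\in(0,1]$. The set $\T$ of terms is given by
\[ t::=X\mid a.t\mid t+_e t\mid \rec X.t \qquad (e\in[0,1]). \]
Terms are taken up to renaming of bound names, and substitution avoids capture. We write $\nil$ for $\rec X.X$ and $\sum_i e_it_i$ for an iterated probabilistic choice.

The \emph{atoms} are the names, the prefixes $a.t$, and $\nil$. The transition distribution $\tau(t)$ on atoms is obtained from the least solution of
\[ \tau(X)=1_X,\quad \tau(a.t)=1_{a.t},\quad \tau(t+_es)=e\tau(t)+(1-e)\tau(s),\quad \tau(\rec X.t)=\tau(t[\rec X.t/X]) \]
by placing the missing mass on $\nil$. If $\tau(t)(a.t')>0$, then $t'$ is a \emph{successor} of $t$.

For a pseudometric $d$ on $\T$, define $\Lambda d$ on atoms by $\Lambda d(a.t,a.s)=\lambda d(t,s)$, with all other pairs of distinct atoms at distance $1$. The \emph{bisimilarity distance} $\dd$ is the least fixed point of
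\[ \Psi(d)(t,s)=\K(\Lambda d)(\tau(t),\tau(s)). \]
On atoms, $\dd$ agrees with $\Lambda\dd$. We write $\sim$ for probabilistic bisimilarity.

A \emph{run} of $t$ draws an atom from $\tau(t)$. On $a.t'$ it takes a step and continues from $t'$, on a name it exits, and on $\nil$ it stops. Let $g_t(X,k)$ be the probability of exiting at $X$ after exactly $k$ steps, and put $p_X(t)=\sum_k\lambda^kg_t(X,k)$. These numbers are invariant under $\sim$, and $\sum_Xp_X(t)\le1$.

\subsection{The Deduction System of Bacci et al.}

Indices $\e$ are nonnegative reals; see Remark~\ref{rem:rational} for rational ones. The system of~\cite{BBLM18} has the usual rules \ax{Cut} and \ax{Assum} for hypotheses, the \emph{metric axioms}
\begin{gather*}
\ax{Refl}\ \vdash t\equiv_0t,\qquad \ax{Symm}\ \{t\equiv_\e s\}\vdash s\equiv_\e t,\qquad \ax{Top}\ \vdash t\equiv_1s,\\
\ax{Triang}\ \{t\equiv_\e u,\,u\equiv_{\e'}s\}\vdash t\equiv_{\e+\e'}s,\qquad \ax{Max}\ \{t\equiv_\e s\}\vdash t\equiv_{\e+\e'}s,
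\end{gather*}
and the following further axioms.
\begin{align*}
\ax{B1},\ax{B2},\ax{SC}\quad&\vdash t+_1s\equiv_0t,\qquad \vdash t+_et\equiv_0t,\qquad \vdash t+_es\equiv_0s+_{1-e}t\\
\ax{SA}\quad&\vdash(t+_es)+_{e'}u\equiv_0t+_{ee'}(s+_{\frac{e'-ee'}{1-ee'}}u)\quad(e,e'<1)\\
\ax{Unfold}\quad&\vdash\rec X.t\equiv_0t[\rec X.t/X]\\
\ax{Unguard}\quad&\vdash\rec X.(t+_eX)\equiv_0\rec X.t\quad(e>0)\\
\ax{Fix}\quad&\{s\equiv_0t[s/X]\}\vdash s\equiv_0\rec X.t\quad(X\text{ guarded in }t)\\
\ax{Cong}\quad&\{t\equiv_0s\}\vdash\rec X.t\equiv_0\rec X.s\\
\ax{Pref}\quad&\{t\equiv_\e s\}\vdash a.t\equiv_{\lambda\e}a.s\\
\ax{IB}\quad&\{t\equiv_\e s,\,t'\equiv_{\e'}s'\}\vdash t+_et'\equiv_{e\e+(1-e)\e'}s+_es'\\
\ax{Arch}\quad&\{t\equiv_{\e'}s\mid\e'>\e\}\vdash t\equiv_\e s
\end{align*}
We use the following facts from~\cite{SS00} and~\cite[Sections 4--6]{BBLM18}.
\begin{itemize}
\item[(F1)] Each term lies in a finite set closed under successors. For every substitution $\sigma$ we have $\tau(t\sigma)=\sum_\alpha\tau(t)(\alpha)\,\tau(\alpha\sigma)$. Bisimilarity is a congruence and is preserved by substitution.
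\item[(F2)] A finite system of equations $X_i\sim t_i$, in which every $X_j$ is guarded, has a solution in $\T$ whose free names occur in the system and differ from the $X_j$. Solutions are unique up to $\sim$.
\item[(F3)] If $t\sim s$, then $t\equiv_0s$ has a finite proof without \ax{Arch}, using only the index $0$.
\item[(F4)] The kernel of $\dd$ is $\sim$, all the axioms above hold for $\dd$, and $\dd=\sup_nd_n$, where $d_n=\Psi^n(0)$.
\end{itemize}

\section{A Finitary Axiomatization of the Bisimilarity Distance}\label{sec:fin}

\subsection{A Quantitative Deduction System}

Let $\vdash$ be the system above with \ax{Arch} removed and the following axiom added:
\[ \ax{Rec}\qquad \bigl\{\,t[(Y+_\e X)/X]\equiv_\e s[(Z+_\e X)/X]\,\bigr\}\vdash\rec X.t\equiv_\e\rec X.s. \]
Here $\e\le1$, the names $X,Y,Z$ are distinct, and $Y,Z$ are not free in $t,s$. No guardedness is required. All derivations in $\vdash$ are finite.

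The terms $Y+_\e X$ and $Z+_\e X$ serve as a generic pair at distance $\e$. The axiom says that if the two bodies preserve this distance, then their fixed points are within it.

\begin{exa}
Let $\lambda=1$, $u=\rec X.(a.X+_{1/2}W)$, and $v=\rec X.(a.X+_{1/3}W)$. In~\cite{BBLM18}, $u\equiv_{1/4}v$ is derived by an infinite proof. Put $y=Y+_{1/4}X$ and $z=Z+_{1/4}X$, so that $\vdash a.y\equiv_{1/4}a.z$. By \ax{IB},
\[ \vdash\tfrac13a.y+\tfrac16a.y+\tfrac12W\ \equiv_{\frac13\cdot\frac14+\frac16}\ \tfrac13a.z+\tfrac16W+\tfrac12W. \]
The index is $\frac14$, so \ax{Rec} gives $\vdash u\equiv_{1/4}v$.

Some replacement for \ax{Arch} is necessary. Let $d^0$ be the $\{0,1\}$-valued pseudometric with kernel $\sim$, and let $d^n=\Psi^n(d^0)$. The relation ``$d^n(t,s)\le\e$ for all large $n$'' is closed under every axiom of Section~\ref{sec:prelim} except \ax{Arch}, and $d^n(u,v)=\frac14+\frac34\,3^{-n}$.
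\end{exa}

\subsection{Soundness}

\begin{thm}[Soundness]\label{th:sound}
If $\vdash t\equiv_\e s$, then $\dd(t,s)\le\e$.
\end{thm}
\begin{proof}
By (F4) only \ax{Rec} needs checking. Put $u=\rec X.t$, $v=\rec X.s$, $\sigma_1=[(Y+_\e X)/X]$, and $\sigma_2=[(Z+_\e X)/X]$. For terms $q,r$ in which $Y,Z$ are not free, let $D(q,r)=\dd(q\sigma_1,r\sigma_2)$. Assume $D(t,s)\le\e$. We prove by induction on $n$ that, for all such $q,r$,
\begin{equation}\label{eq:ind}
d_n(q[u/X],r[v/X])\le D(q,r).
\end{equation}
Since $\tau(u)=\tau(t[u/X])$ and $\tau(v)=\tau(s[v/X])$, this gives $d_n(u,v)\le\e$ for all $n$, as required.

The case $n=0$ is trivial. Assume~\eqref{eq:ind} for $n$ and fix $q,r$. Let $\mu,\nu$ be the restrictions of $\tau(q),\tau(r)$ to the atoms other than $X$, and let $m=\min\{\tau(q)(X),\tau(r)(X)\}$. The names $X,Y,Z$ are at distance $1$ from all other atoms. Also, $\tau(r\sigma_2)(Y)=\tau(q\sigma_1)(Z)=0$. By (F1) and~\eqref{eq:partial}, there is therefore a partial coupling $\omega$ of $\mu,\nu$ with
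\[ 1-D(q,r)=m(1-\e)+\sum_{\alpha,\beta}\omega(\alpha,\beta)\bigl(1-\Lambda\dd(\alpha\sigma_1,\beta\sigma_2)\bigr). \]
For the pairs in this sum we have $\Lambda d_n(\alpha[u/X],\beta[v/X])\le\Lambda\dd(\alpha\sigma_1,\beta\sigma_2)$. This is the inductive hypothesis for two prefixes with the same label, and the two sides are equal otherwise.

Let $\eta=d_{n+1}(u,v)$. Take the image of $\omega$ under $[u/X]$ and $[v/X]$, and add $m$ times a coupling of $\tau(u),\tau(v)$ that attains $\eta$. By (F1) the result is a partial coupling of $\tau(q[u/X])$ and $\tau(r[v/X])$. So~\eqref{eq:partial} gives
\[ d_{n+1}(q[u/X],r[v/X])\le D(q,r)+m(\eta-\e). \]
It remains to show $\eta\le\e$. For $(q,r)=(t,s)$ the inequality implies $\eta-\e\le m(\eta-\e)$, which suffices if $m<1$. If $m=1$, then $t\sim X\sim s$, so $u\sim v$ and $\eta=0$.
\end{proof}

\subsection{Completeness}

The proof has two steps. We show that the sensitivity of a term to its names is derivable, and that any two terms are instances of a common term with the right sensitivity.

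\begin{lem}\label{lem:context}
Let $C\in\T$, let $Z_1,\dots,Z_k$ be distinct names, and suppose $\vdash u_i\equiv_{\e_i}v_i$ with $\e_i\le1$. Then $\vdash C[\bar u/\bar Z]\equiv_\e C[\bar v/\bar Z]$, where $\e=\sum_ip_{Z_i}(C)\,\e_i$.
\end{lem}
\begin{proof}
We use induction on $C$, for all $\bar Z,\bar u,\bar v$. Names are handled by the assumption or \ax{Refl}, prefixes by \ax{Pref}, and choices by \ax{IB}.

Let $C=\rec X.C'$, with $X$ fresh for $\bar Z,\bar u,\bar v$. A run of $C\sim C'[C/X]$ follows $C'$ and restarts when $C'$ exits at $X$. Hence $p_{Z_i}(C)=p_{Z_i}(C')+p_X(C')\,p_{Z_i}(C)$, and so
\[ \e=\sum_ip_{Z_i}(C')\,\e_i+p_X(C')\,\e. \]
Take fresh $Y,Z$. By \ax{Top}, \ax{Refl}, and \ax{IB}, we have $\vdash Y+_\e X\equiv_\e Z+_\e X$. Apply the inductive hypothesis to $C'$, with this additional pair substituted for $X$. The result is the hypothesis of \ax{Rec} for $C'[\bar u/\bar Z]$ and $C'[\bar v/\bar Z]$.
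\end{proof}

The substitution $\sigma$ in the next lemma will be needed in Section~\ref{sec:basic}.

\begin{lem}[Decomposition]\label{lem:decomp}
Let $t,s\in\T$, and let $\sigma$ map names to atoms. There are a term $C$ with free names among $Z_1,\dots,Z_k$, and atoms $\alpha_i,\beta_i$ reachable from $t$ or $s$, such that
\[ t\sim C[\bar\alpha/\bar Z],\qquad s\sim C[\bar\beta/\bar Z],\qquad \sum_ip_{Z_i}(C)\,\dd(\alpha_i\sigma,\beta_i\sigma)\le\dd(t\sigma,s\sigma), \]
and no pair $(\alpha_i,\beta_i)$ consists of two prefixes with the same label.
\end{lem}
\begin{proof}
Let $M$ be the finite set of terms reachable from $t$ or $s$. For $u\in M$, $\tau(u\sigma)$ is the image of $\tau(u)$ under $\alpha\mapsto\alpha\sigma$. So for $u,v\in M$ there is a coupling $\omega_{uv}$ of $\tau(u),\tau(v)$ with
\[ \dd(u\sigma,v\sigma)=\sum_{\alpha,\beta}\omega_{uv}(\alpha,\beta)\,\dd(\alpha\sigma,\beta\sigma). \]
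List as $(\alpha_i,\beta_i)$ the pairs in the supports of these couplings that are not of the form $(a.u',a.v')$, and take fresh names $Z_i$. By (F2) there are terms $C_{uv}$ with
\[ C_{uv}\sim\sum_{a,u',v'}\omega_{uv}(a.u',a.v')\,a.C_{u'v'}+\sum_i\omega_{uv}(\alpha_i,\beta_i)\,Z_i. \]
Substitute $\bar\alpha$ for $\bar Z$ in this system. The new system is solved by the terms $C_{uv}[\bar\alpha/\bar Z]$. It is also solved by $(u,v)\mapsto u$, because the first marginal of $\omega_{uv}$ is $\tau(u)$. Hence $C_{uv}[\bar\alpha/\bar Z]\sim u$, and likewise $C_{uv}[\bar\beta/\bar Z]\sim v$.

Put $c_i=\dd(\alpha_i\sigma,\beta_i\sigma)$. The numbers $\sum_ip_{Z_i}(C_{uv})\,c_i$ form the least nonnegative solution of
\[ x_{uv}=\lambda\sum_{a,u',v'}\omega_{uv}(a.u',a.v')\,x_{u'v'}+\sum_i\omega_{uv}(\alpha_i,\beta_i)\,c_i. \]
The numbers $\dd(u\sigma,v\sigma)$ form another solution. So we may take $C=C_{ts}$.
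\end{proof}

\begin{thm}[Completeness]\label{th:complete}
If $\dd(t,s)\le\e$, then $t\equiv_\e s$ has a finite proof in $\vdash$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:decomp} with the identity substitution. Either $\alpha_i=\beta_i$ or $\dd(\alpha_i,\beta_i)=1$, so \ax{Refl} or \ax{Top} derives $\alpha_i\equiv_{\dd(\alpha_i,\beta_i)}\beta_i$. Lemma~\ref{lem:context} and \ax{Max} give $\vdash C[\bar\alpha/\bar Z]\equiv_\e C[\bar\beta/\bar Z]$. Conclude by (F3) and \ax{Triang}.
\end{proof}

\begin{cor}\label{cor:lip}
For all terms, $\dd(C[\bar u/\bar Z],C[\bar v/\bar Z])\le\sum_ip_{Z_i}(C)\,\dd(u_i,v_i)$.
\end{cor}
\begin{proof}
Combine Theorem~\ref{th:complete}, Lemma~\ref{lem:context}, and Theorem~\ref{th:sound}.
\end{proof}

\begin{rem}\label{rem:rational}
Suppose $\lambda$, $\e$, and the probabilities in $t,s$ are rational. The couplings $\omega_{uv}$ can be chosen at vertices of the transportation polytopes, which are rational. The proof of $t\equiv_\e s$ then uses only rational indices, as in~\cite{BBLM18}.
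\end{rem}

\section{Axiomatization for Other Branching Types}\label{sec:generic}

Let $\Sigma_0$ be a signature of operations of finite arity. Let $\U$ be a set of quantitative inferences over $\Sigma_0$, each with finitely many hypotheses. We assume that $\U$ contains the congruence axioms $\{x_i\equiv_0y_i\}_i\vdash f(\bar x)\equiv_0f(\bar y)$. The operations need not be non-expansive. A \emph{model} is a $\Sigma_0$-algebra with a pseudometric that satisfies $\U$.

For a pseudometric space $(A,d)$ and $\Sigma_0$-terms $q,r$ over $A$, let $d^\sharp(q,r)$ be the supremum of the distance between their values, over all non-expansive maps from $A$ to a model. The terms over $A$, with $d^\sharp$, form a model. Moreover, $d^\sharp$ is monotone in $d$ and is at most $d$ on $A$.

\begin{defi}
$\U$ is \emph{local} if $d^\sharp(q,r)$ does not change when $A$ is replaced by a subspace containing the generators of $q$ and $r$. It is \emph{compact} (cf.~\cite{Mio25}) if, for finite $A$, the inference
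\[ \{\alpha\equiv_{d(\alpha,\beta)}\beta\mid\alpha,\beta\in A\}\vdash q\equiv_{d^\sharp(q,r)}r \]
has a finite derivation from $\U$ and the metric axioms.
\end{defi}

Locality ensures that the distance between two states does not depend on states they cannot reach. Any $\U$ can be made compact by adding the displayed inferences, which changes neither its models nor $d^\sharp$.

In this section the terms are $t::=X\mid a.t\mid f(t,\dots,t)\mid\rec X.t$, where in $\rec X.t$ every free $X$ in $t$ lies under a prefix. The atoms are the names and the prefixes. Define a $\Sigma_0$-term $\tau(t)$ over atoms by
\[ \tau(\alpha)=\alpha,\qquad\tau(f(t_1,\dots,t_n))=f(\tau(t_1),\dots,\tau(t_n)),\qquad\tau(\rec X.t)=\tau(t[\rec X.t/X]). \]
This terminates because unfolding lowers the number of operators outside prefixes. The successors of $t$ are the $t'$ such that some $a.t'$ is a generator of $\tau(t)$. Finitely many terms are reachable from any term, by structural induction: those reachable from $\rec X.t$ are this term and the $t'[\rec X.t/X]$ with $t'$ reachable from $t$. The distance $\dd_\U$ is the least fixed point of $\Psi(d)(t,s)=(\Lambda d)^\sharp(\tau(t),\tau(s))$.

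The system $\vdash_\U$ consists of \ax{Cut}, \ax{Assum}, the metric axioms, the instances of $\U$, \ax{Unfold}, and the rule
\[ \ax{Loop}\qquad\text{if }\ \Gamma\cup\{a.t\equiv_{\lambda\e}a.s\}\vdash_\U t\equiv_\e s,\ \text{ then }\ \Gamma\vdash_\U a.t\equiv_{\lambda\e}a.s. \]
It needs neither \ax{Fix}, \ax{Cong}, nor \ax{Arch}.

\begin{thm}\label{th:generic}
Let $\U$ be local and compact, and let $\lambda\in(0,1]$. Then $\dd_\U(t,s)\le\e$ if and only if $t\equiv_\e s$ has a finite proof in $\vdash_\U$.
\end{thm}
\begin{proof}
\emph{Soundness.} For ordinals $\kappa$ let $d_\kappa=\Psi(\sup_{\xi<\kappa}d_\xi)$. This chain increases and reaches $\dd_\U$. We show, by induction on derivations, that each derivable inference holds for every $d_\kappa$. The axioms hold because $d_\kappa$ is the pullback of the pseudometric of a model along the homomorphism $\tau$.

For \ax{Loop}, use a further induction on $\kappa$. Suppose $\Gamma$ holds for $d_\kappa$, and let $\xi<\kappa$. Then $\Gamma$ holds for $d_\xi$, so $d_\xi(a.t,a.s)\le\lambda\e$ by the inner induction. The premise now gives $d_\xi(t,s)\le\e$. Hence $d_\kappa(a.t,a.s)\le\lambda\sup_{\xi<\kappa}d_\xi(t,s)\le\lambda\e$.

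\emph{Completeness.} Write $d=\dd_\U$. Let $M$ be the set of terms reachable from $t$ or $s$, and let $A$ be the set of generators of the $\tau(u)$ with $u\in M$. Let $E$ be the finite set of equations $a.u\equiv_{\lambda d(u,v)}a.v$ with $a.u,a.v\in A$. We show that, for every $H\subseteq E$,
\[ H\vdash_\U u\equiv_{d(u,v)}v\qquad\text{for all }u,v\in M, \]
by induction on $|E\setminus H|$. The theorem follows from the case $H=\emptyset$ and \ax{Max}.

Every $\phi\in E$ is derivable from $H$. If $\phi\in H$, use \ax{Assum}. Otherwise apply \ax{Loop} to the inductive hypothesis for $H\cup\{\phi\}$. With \ax{Refl} and \ax{Top}, we get $H\vdash_\U\alpha\equiv_{\Lambda d(\alpha,\beta)}\beta$ for all $\alpha,\beta\in A$. Locality, compactness, and $\Psi(d)=d$ then give $H\vdash_\U\tau(u)\equiv_{d(u,v)}\tau(v)$. Finally, \ax{Unfold} and congruence give $\vdash_\U u\equiv_0\tau(u)$, and likewise for $v$.
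\end{proof}

\begin{exa}[Probabilistic automata]
Let $\U$ be the theory of convex semilattices. It has the barycentric axioms, \ax{IB}, and a non-expansive semilattice operation $\oplus$ over which $+_e$ distributes. Its terms denote finitely generated convex sets of distributions, and terms with the same denotation are equationally equal. The distance $d^\sharp$ is the Hausdorff lifting of $\K(d)$~\cite{MV20}. So $\U$ is local.

Compactness (see~\cite{Mio25,MR26}) can be checked directly. Let $\e=d^\sharp(q,r)$, and pair each generator of either convex set with a nearest point of the other. This gives $q\equiv_0\bigoplus_i\mu_i$ and $r\equiv_0\bigoplus_i\nu_i$ with $\K(d)(\mu_i,\nu_i)\le\e$. An optimal coupling and \ax{IB} derive $\mu_i\equiv_\e\nu_i$, and non-expansivity of $\oplus$ finishes the proof.

Here the method of~\cite{BBLM18} fails. Let $\lambda=1$, $w=Y+_{1/2}Z$, $u=\rec X.(a.X\oplus b.Y)$, and $v=\rec X.(a.X\oplus b.w)$. Then $\Psi(d)(u,v)=\max\{d(u,v),d(Y,w)\}$. So $\dd_\U(u,v)=\frac12$, while iteration from above stays at $1$.
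\end{exa}

\section{Axiomatization of Basic Inferences}\label{sec:basic}

We return to Markov chains and, for the rest of the paper, take $\lambda=1$. Set aside infinitely many names $x,y,\dots$ as \emph{variables}. An \emph{assignment} $\iota$ substitutes terms for variables and fixes the other names. An inference with a finite set $\Gamma$ of hypotheses is \emph{valid}, written $\Gamma\models t\equiv_\e s$, if $\dd(t\iota,s\iota)\le\e$ for every $\iota$ that satisfies $\Gamma$. It is \emph{basic} if each hypothesis has the form $x\equiv_{\e'}y$, with $x\ne y$ variables. Throughout, $V$ is a finite set containing the variables in use.

Basic hypotheses turn out to imply more than the triangle inequality, because not every finite metric space occurs among Markov chains. We first determine which do, up to an arbitrarily small error.

\subsection{Finite Metric Spaces of Markov Chains}

Call a pseudometric $\rho$ on a finite set \emph{realizable} if $\rho(x,y)=\dd(u_x,u_y)$ for some terms $u_x$. For distinct labels $a_k$, \eqref{eq:partial} gives
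\begin{equation}\label{eq:sum}
\dd\Bigl(\sum_ke_k\,a_k.t_k,\ \sum_ke_k\,a_k.s_k\Bigr)=\sum_ke_k\,\dd(t_k,s_k).
\end{equation}
We have the following closure properties.
\begin{itemize}
\item[(R1)] Every $\{0,1\}$-valued pseudometric is realizable, using names. A disjoint union of realizable spaces at mutual distance $1$ is realizable, using distinct prefixes.
\item[(R2)] Convex combinations of realizable pseudometrics are realizable, by~\eqref{eq:sum}.
\item[(R3)] If $d$ is realized by terms $u_x$, then $\K(d)$ is realized on any finite family of distributions $\mu$ by the terms $\sum_x\mu(x)\,a.u_x$.
\end{itemize}

\begin{defi}
A \emph{linkage} $f$ on $V$ consists of a finite nonempty set $I$ and partial injections $f_{xy}\colon I\rightharpoonup I$, for $x,y\in V$, with $f_{xx}=\mathrm{id}$ and $f_{yx}=f_{xy}^{-1}$. For a \emph{walk} $w=x_0\cdots x_k$ in $V$, put $f_w=f_{x_{k-1}x_k}\circ\dots\circ f_{x_0x_1}$. The \emph{defect} of $w$ is $\delta_f(w)=1-|\dom f_w|/|I|$.
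\end{defi}

A walk is \emph{reduced} if it has no factor $xx$ or $xyx$. Let $\F$ be the closure, under pointwise convergence, of the functions $\delta_f$ restricted to reduced walks. It is compact. It is also convex, since disjoint unions of copies of two linkages give all rational convex combinations of their defects. For $\delta\in\F$, let $\rho_\delta(x,y)$ be the infimum of $\delta(w)$ over the reduced walks from $x$ to $y$.

\begin{thm}\label{th:spaces}
A pseudometric $\rho$ on $V$ is a limit of realizable pseudometrics if and only if some $\delta\in\F$ satisfies $\delta(xy)=\rho(x,y)=\rho_\delta(x,y)$ for all $x\ne y$.
\end{thm}

The condition says that $\delta(xy)=\rho(x,y)\le\delta(w)$ for all reduced walks $w$ from $x$ to $y$. Since $\F$ is compact, it defines a closed set of pseudometrics. The theorem therefore follows from Lemmas~\ref{lem:nec} and~\ref{lem:suf} below.

\begin{lem}\label{lem:nec}
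For terms $u_x$ $(x\in V)$, there is $\delta\in\F$ with $\delta(xy)=\dd(u_x,u_y)=\rho_\delta(x,y)$ for all $x\ne y$.
\end{lem}
\begin{proof}
Say that a linkage $f$ \emph{fits} a pseudometric $d$ if $\delta_f(xy)=d(x,y)\le\delta_f(w)$ for all $x,y$ and all walks $w$ from $x$ to $y$, reduced or not. Let $M$ be the finite set of terms reachable from the $u_x$. On $M$, $\dd$ is the limit of the $d_n$. Changing each $\tau(u)$ by at most $\xi$ in total variation changes $d_n$ by at most $2n\xi$. By closedness, it is thus enough to fit a linkage to each $d_n$ on $M$ when all $\tau(u)$ are rational. That linkage can then be pulled back along $x\mapsto u_x$.

Identity maps fit $d_0$. Suppose a linkage on $I$ fits $d_n$. Use its map from $u$ to $v$ between the atoms $a.u$ and $a.v$, and the empty map between all other distinct atoms. This gives a linkage $f$ that fits $\Lambda d_n$.

Write $\tau(u)=\frac1N\sum_{j=1}^N1_{\alpha(u,j)}$, with the same $N$ for all $u\in M$. By Birkhoff's theorem on doubly stochastic matrices,
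\[ d_{n+1}(u,v)=\min_\pi\frac1N\sum_j\Lambda d_n\bigl(\alpha(u,j),\alpha(v,\pi j)\bigr), \]
where $\pi$ ranges over permutations. Choose minimizers $\pi_{uv}$ with $\pi_{uu}=\mathrm{id}$ and $\pi_{vu}=\pi_{uv}^{-1}$. Define a linkage on $\{1,\dots,N\}\times I$ by
\[ h_{uv}(j,i)=\bigl(\pi_{uv}j,\ f_{\alpha(u,j)\,\alpha(v,\pi_{uv}j)}(i)\bigr). \]
Let $w$ be a walk from $u$ to $v$, and let $\pi$ be the composite of the permutations along it. Then $\delta_h(w)$ is the average, over $j$, of the $f$-defect of a walk from $\alpha(u,j)$ to $\alpha(v,\pi j)$. So $\delta_h(w)\ge d_{n+1}(u,v)$, with equality for $w=uv$.
\end{proof}

\begin{lem}\label{lem:graph}
For a finite graph $G$ and $0<\theta<1$, the metric $1-\theta^{\dist_G}$ is realizable, where $\theta^\infty=0$.
\end{lem}
\begin{proof}
By (R1) we may assume that $G$ is connected. Let $E$ be its edge set. On $\mathbb F_2^E$ put $D(c,c')=1-\theta^{|c-c'|}$, where $|\cdot|$ is the Hamming weight. This is the probability that $c$ and $c'$ differ on a random set containing each edge independently with probability $1-\theta$. So $D$ is realizable by (R1) and (R2).

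Fix a vertex $o$. Let $\mu_v$ be uniform on the edge sets whose boundary modulo $2$ is $o+v$. The difference between an element of the support of $\mu_v$ and one of $\mu_{v'}$ has boundary $v+v'$, so it contains a path from $v$ to $v'$. Conversely, adding a fixed shortest path carries $\mu_v$ to $\mu_{v'}$. Hence $\K(D)(\mu_v,\mu_{v'})=1-\theta^{\dist_G(v,v')}$, and (R3) applies.
\end{proof}

\begin{lem}\label{lem:suf}
For $\delta\in\F$ and $0<\eta<1$, there are terms $u_x$ such that, for all $x\ne y$,
\[ \rho_\delta(x,y)-\eta\le\dd(u_x,u_y)\le\delta(xy)+\eta. \]
\end{lem}
\begin{proof}
Let $\theta=1-\eta/2$, and choose $L\ge1$ with $\theta^L\le\eta/2$. Choose a linkage $f$ on $I$ whose defect is within $\eta/2$ of $\delta$ on reduced walks of length at most $L$. Extend the $f_{xy}$ to permutations of $I$, keeping opposite ones inverse. This defines an action on $I$ of the free group with generators $\gamma_{xy}=\gamma_{yx}^{-1}$, for $x\ne y$. Free groups are residually finite. So there is a finite quotient $Q$ through which the action factors and in which reduced words of length at most $L$ stay distinct.

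For $i\in I$, let $G_i$ be the graph on $V\times Q$ that joins $(x,g)$ to $(y,\gamma_{xy}g)$ when $x\ne y$ and $gi\in\dom f_{xy}$. This condition is symmetric. By Lemma~\ref{lem:graph} and (R2), the pseudometric
\[ D=\frac1{|I|}\sum_{i\in I}\bigl(1-\theta^{\dist_{G_i}}\bigr) \]
is realizable. Let $\mu_x$ be uniform on $\{x\}\times Q$. By (R3) it suffices to bound $\K(D)(\mu_x,\mu_y)$.

For the upper bound, couple $(x,g)$ with $(y,\gamma_{xy}g)$. They are adjacent in a fraction $1-\delta_f(xy)$ of the graphs. So their distance is at most $\delta_f(xy)+1-\theta\le\delta(xy)+\eta$.

For the lower bound, fix $(x,g)$ and $(y,h)$. A shortest path between them in $G_i$ projects to a reduced walk $w$ from $x$ to $y$ with $gi\in\dom f_w$. The word of $w$ is reduced and equals $hg^{-1}$ in $Q$. At most one reduced walk from $x$ of length at most $L$ has this last property, and it does not depend on $i$. Hence the fraction of $i$ for which the two vertices are within distance $L$ is zero, or at most $1-\delta_f(w)\le1-\rho_\delta(x,y)+\eta/2$. In either case,
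\[ D((x,g),(y,h))\ge\rho_\delta(x,y)-\eta/2-\theta^L\ge\rho_\delta(x,y)-\eta.\qedhere \]
\end{proof}

\subsection{A Quantitative Deduction System for Basic Inferences}

For a set $\Gamma$ of basic hypotheses, let $\F_\Gamma$ consist of the $\delta\in\F$ with $\delta(xy)\le\e'$ for every hypothesis $x\equiv_{\e'}y$. It is compact and convex, and it contains $0$. A \emph{cost} for a pair of terms $(u,v)$ is one of the following functions on $\F$:
\begin{itemize}
\item $\delta\mapsto\delta(w)$, if $u,v\in V$ and $w$ is a reduced walk from $u$ to $v$;
\item the constant $0$, if $u=v$;
\item the constant $1$.
\end{itemize}
The system $\vdash_g$ consists of \ax{Cut}, \ax{Assum}, the metric axioms, all equations $t\equiv_0s$ provable in $\vdash$, and the scheme
\[ \ax{Glue}\qquad\Gamma\vdash_gC[\bar u/\bar Z]\equiv_\e C[\bar v/\bar Z],\qquad\text{provided }\max_{\delta\in\F_\Gamma}\sum_ip_{Z_i}(C)\,c_i(\delta)\le\e. \]
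Here the free names of $C$ are among $\bar Z$, and $c_i$ is a cost for $(u_i,v_i)$.

\begin{exa}[Incompleteness of the known axioms]\label{ex:star}
For distinct labels $a,b,c$, consider the inference
\[ \{y\equiv_{1/2}x_i\mid i=1,2,3\}\ \vdash\ \tfrac13a.x_1+\tfrac13b.x_2+\tfrac13c.x_3\ \equiv_{5/6}\ \tfrac13a.x_2+\tfrac13b.x_3+\tfrac13c.x_1. \]
In a linkage, the sets $A_i=\dom f_{yx_i}$ satisfy $\sum_{i<j}|A_i\cap A_j|\ge\sum_i|A_i|-|I|$. Hence every $\delta\in\F$ satisfies $\sum_{i<j}\delta(x_iyx_j)\le1+\sum_i\delta(yx_i)$. So the inference is an instance of \ax{Glue}, and it is valid by Theorem~\ref{th:basic}.

It does not follow from the axioms of~\cite{BBLM18}. Add $y,x_1,x_2,x_3$ to the syntax as new atomic constants, with $\Lambda d(y,x_i)=\frac12$ and $\Lambda d(x_i,x_j)=1$ for $i\ne j$. The kernel of the resulting distance is still bisimilarity, and all the axioms of Section~\ref{sec:prelim} hold with the same proofs. In this model the hypotheses hold, and the two terms are at distance $1$.
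\end{exa}

The next lemma shows that the proviso of \ax{Glue} is a finite linear program, hence decidable for rational data. The argument is that of~\cite{Kap12}.

\begin{lem}
The projection of $\F$ onto the reduced walks of length at most $r$ is a rational polytope, computable from $V$ and $r\ge1$.
\end{lem}
\begin{proof}
A \emph{view} at $x$ is a nonempty prefix-closed set $T$ of reduced walks from $x$ of length at most $r$. If $xy\in T$, put $T^{xy}=(T_1,T_2)$. Here $T_1$ contains the walks in $T$ of length less than $r$ that do not begin with $xy$, and $T_2$ contains the walks $w$ from $y$ with $xw\in T$.

In a linkage, each $(x,i)$ has the view $\{w\mid i\in\dom f_w\}$. If $f_{xy}(i)=j$, then cutting the views of $(x,i)$ and $(y,j)$ along this edge gives the same pair in opposite orders. So the frequencies $\pi_x(T)$ of the views satisfy
\[ \sum_{T^{xy}=(T_1,T_2)}\pi_x(T)=\sum_{T^{yx}=(T_2,T_1)}\pi_y(T) \]
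for all $x\ne y$ and all $(T_1,T_2)$. For $w$ starting at $x$ we have $\delta_f(w)=1-\sum_{T\ni w}\pi_x(T)$.

Conversely, take rational probability vectors $\pi_x$ that solve these equations, with common denominator $N$. Assign views to the points of $\{x\}\times\{1,\dots,N\}$ with frequencies $\pi_x$. Let $f_{xy}$ match the two sets counted in each equation. By induction on the length of $w$, we have $i\in\dom f_w$ exactly when $w$ is in the view assigned to $(x,i)$. Rational solutions are dense among all solutions, which proves the lemma.
\end{proof}

\subsection{Soundness and Completeness}

\begin{thm}\label{th:basic}
The system $\vdash_g$ is sound. If $\Gamma$ is basic and $\Gamma\models t\equiv_\e s$, then $\Gamma\vdash_gt\equiv_{\e'}s$ has a finite proof for every $\e'>\e$. Thus $\vdash_g$ with \ax{Arch} derives all valid basic inferences.
\end{thm}
\begin{proof}
\emph{Soundness.} Provable equations $t\equiv_0s$ are valid by (F1). For \ax{Glue}, let $\iota$ satisfy $\Gamma$, and apply Lemma~\ref{lem:nec} to the terms $x\iota$. It gives $\delta\in\F_\Gamma$ with $\dd(u_i\iota,v_i\iota)\le c_i(\delta)$ for all $i$. Now use Corollary~\ref{cor:lip}.

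\emph{Completeness.} Consider all decompositions $t\sim C[\bar u/\bar Z]$, $s\sim C[\bar v/\bar Z]$ with costs $c_i$, as in \ax{Glue}. Let $\mathcal C$ be the set of the resulting functions $\ell=\sum_ip_{Z_i}(C)\,c_i$. Each is continuous and affine. The set $\mathcal C$ is convex: two decompositions with disjoint lists of names combine into $C+_eC'$, since $t\sim t+_et$ and $s\sim s+_es$. We claim that
\begin{equation}\label{eq:claim}
\inf_{\ell\in\mathcal C}\ell(\delta)\le\e\qquad\text{for every }\delta\in\F_\Gamma.
\end{equation}
Since $\F_\Gamma$ is compact and convex, the minimax theorem~\cite{Sio58} then gives $\inf_\ell\max_\delta\ell(\delta)\le\e$. So for each $\e'>\e$, one instance of \ax{Glue} and two equations from (F3) prove $\Gamma\vdash_gt\equiv_{\e'}s$.

To prove~\eqref{eq:claim}, fix $\delta\in\F_\Gamma$ and $0<\kappa<1$. Take the terms of Lemma~\ref{lem:suf} for a small $\eta$. The hypotheses of index $0$ generate an equivalence on $V$. Give all variables of a class the term of one representative. This moves each term by at most $|V|\eta$, so the bounds of the lemma persist with $\eta'=(2|V|+1)\eta$. Then multiply all distances by $1-\kappa$, using (R2).

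Choose $\eta$ so that $\eta'\le\kappa$ and $(1-\kappa)(\e''+\eta')\le\e''$ for every positive index $\e''$ in $\Gamma$. The resulting terms $u_x$ satisfy $\Gamma$, and
\[ \dd(u_x,u_y)\ge\rho_\delta(x,y)-2\kappa. \]

Let $b$ be a label that does not occur in $t,s$, and put $x\iota=b.u_x$. Then $\iota$ satisfies $\Gamma$, so $\dd(t\iota,s\iota)\le\e$. Apply Lemma~\ref{lem:decomp} with $\sigma=\iota$, and choose costs as follows.
\begin{itemize}
\item If $\alpha_i=\beta_i$, take $c_i=0$.
\item If $\alpha_i,\beta_i$ are distinct variables, take a reduced walk between them with
\[ \delta(w)\le\rho_\delta(\alpha_i,\beta_i)+\kappa\le\dd(\alpha_i\iota,\beta_i\iota)+3\kappa. \]
\item Otherwise $\dd(\alpha_i\iota,\beta_i\iota)=1$, because $b$ is fresh. Take $c_i=1$.
\end{itemize}
This gives $\ell\in\mathcal C$ with $\ell(\delta)\le\dd(t\iota,s\iota)+3\kappa\le\e+3\kappa$.
\end{proof}

\section{Arbitrary Inferences Are Not Finitarily Axiomatizable}\label{sec:undec}

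\begin{thm}\label{th:undec}
The valid inferences with finitely many hypotheses, and with rational probabilities and indices, do not form a recursively enumerable set. Hence no deduction system with effectively checkable finite proofs derives exactly these inferences.
\end{thm}

We reduce Hilbert's tenth problem to non-validity. A \emph{constraint} is a finite set of quantitative equations with rational data, possibly using fresh auxiliary variables. Fix three names $A,B,S$ that are not variables, and let $N=\{A,B,S\}$. No variable will occur under a binder.

\subsection{Real Numbers}

A \emph{scalar} is a variable $r$ subject to $r+_{1/2}r'\equiv_0A+_{1/2}B$, with $r'$ fresh. This can be satisfied exactly when $r\sim A+_eB$ for some $e\in[0,1]$. We identify $r$ with $e$, so that $\dd(r,B)=r$ and $\dd(r,A)=1-r$.

By~\eqref{eq:sum}, an upper bound on a nonnegative rational combination of distances is a quantitative equation. So we can bound any distance from above by a rational affine function of scalars, and we can impose linear equations on scalars.

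We can also impose $r=pq$ on scalars. The equation $x+_{1/2}x'\equiv_0a.q+_{1/2}S$, with $x,x'$ fresh, can be satisfied exactly when $x\sim a.q+_eS$ for some $e\in[0,1]$. Add
\[ \dd(x,S)\le p,\qquad\dd(x,a.A)\le1-r,\qquad\dd(x,a.B)\le1-p+r. \]
These say $e\le p$, $eq\ge r$, and $e(1-q)\ge p-r$. Adding the last two shows that they hold exactly when $e=p$ and $r=pq$. Thus every polynomial equation with integer coefficients among scalars is a constraint.

\subsection{Sequences}

By Lemma~\ref{lem:decomp}, the runs of two terms $x,y$ can be coupled so that they exit at the same name and time, or both fail to exit, except with probability at most $\dd(x,y)$. Hence
\begin{equation}\label{eq:tv}
\dd(x,y)\ge\sum_{X,k}\bigl(g_x(X,k)-g_y(X,k)\bigr)^+,
\end{equation}
and symmetrically in $x$ and $y$.

Call a term \emph{layered} if every term reachable from it gives mass $\frac12$ to prefixes with label $a$, mass $\frac12$ to $N$, and at least $\frac18$ to each name in $N$. For a layered $x$ and $X\in N$, put
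\[ X_x(k)=g_x(X,k)-2^{-k}/8\ge0. \]
Then $A_x(k)+B_x(k)+S_x(k)=2^{-k}/8$. Writing $|P|=\sum_kP(k)$, we have $|X_x|=p_X(x)-\frac14$.

Let $P,Q$ be finitely supported nonnegative sequences with $P(k)+Q(k)\le2^{-k}/8$. We denote by $\langle P,Q\rangle$ the layered term $x$ with a single successor at each step and with $A_x=P$, $B_x=Q$. Define also
\[ X^\omega=\rec Y.(X+_{1/2}a.Y),\qquad c=\rec Y.\bigl(\tfrac18A+\tfrac18B+\tfrac18S+\tfrac18\nil+\tfrac12a.Y\bigr). \]
Suppose $x=\langle P,Q\rangle$, and $y$ is a term of the same kind, or $X^\omega$, or $c$. Then iterating~\eqref{eq:partial} shows that~\eqref{eq:tv} is an equality.

\begin{lem}\label{lem:layer}
Consider the following constraint on a variable $x$ and scalars $r_A,r_B,r_S$:
\[ r_A+r_B+r_S=1,\qquad\dd(x,X^\omega)\le1-r_X\quad(X\in N),\qquad\dd(x,c)\le\tfrac14. \]
It implies that $x$ is layered and $r_X=p_X(x)$. It is satisfied by every $x=\langle P,Q\rangle$ with $r_X=p_X(x)$.
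\end{lem}
\begin{proof}
The second claim follows from equality in~\eqref{eq:tv}. For the first, \eqref{eq:tv} gives $\dd(y,X^\omega)\ge1-p_X(y)$ for every term $y$. So the constraint forces $r_X=p_X(x)$, and it makes $x$ \emph{good} in the following sense:
\[ \sum_{X\in N}p_X(x)=1,\qquad\dd(x,X^\omega)=1-p_X(x)\quad(X\in N),\qquad\dd(x,c)\le\tfrac14. \]
We show that a good $x$ has the required masses and only good successors.

Every $y$ reachable from $x$ exits in $N$ with probability $1$, so $\dd(y,c)\ge\frac14$ by~\eqref{eq:tv}. By~\eqref{eq:partial},
\[ 1-\dd(y,c)=\sum_{X\in N}\min\{\tau(y)(X),\tfrac18\}+\sum_{y'}\omega(a.y')\bigl(1-\dd(y',c)\bigr) \]
for some $0\le\omega\le\tau(y)$ of mass at most $\frac12$. The right side is at most $\frac38+\frac12\cdot\frac34=\frac34$. Thus $\dd(y,c)=\frac14$ has two consequences. First, $\tau(y)(X)\ge\frac18$ for all $X\in N$. Second, $\tau(y)$ gives mass at least $\frac12$ to the prefixes $a.y'$ with $\dd(y',c)=\frac14$.

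Let $J$ be the set of these prefixes in the support of $\tau(x)$. By the first consequence, every $a.y'\in J$ has $p_X(y')>0$ for all $X\in N$.

Now fix $X\in N$. Again by~\eqref{eq:partial},
\[ p_X(x)=1-\dd(x,X^\omega)=\min\{\tau(x)(X),\tfrac12\}+\sum_{y'}\omega_X(a.y')\bigl(1-\dd(y',X^\omega)\bigr) \]
for some $0\le\omega_X\le\tau(x)$ of mass at most $\frac12$. Compare this term by term with
\[ p_X(x)=\tau(x)(X)+\sum_{b,y'}\tau(x)(b.y')\,p_X(y'). \]
Let $J_X$ be the set of prefixes $b.y'$ in the support of $\tau(x)$ with $p_X(y')>0$. The comparison shows that $J_X$ has mass at most $\frac12$, and that $\dd(y',X^\omega)=1-p_X(y')$ on $J_X$. Since $J\subseteq J_X$, we get $J=J_X$, of mass exactly $\frac12$. Every prefix in the support of $\tau(x)$ lies in some $J_X$, hence in $J$. So all successors of $x$ are good, and the remaining mass $\frac12$ is on $N$.
\end{proof}

A \emph{layered variable} is one subject to this constraint. Its totals $|X_x|=r_X-\frac14$ are available as scalars. A \emph{sequence variable} is a layered variable $x$ with $|B_x|=0$, and it represents the sequence $A_x$. Let $P^{\to}$ be the shift of $P$, with $P^\to(0)=0$ and $P^\to(k+1)=P(k)$.

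\begin{lem}\label{lem:seq}
Each of the relations
\[ \textup{(i)}\ R=P+Q,\qquad\textup{(ii)}\ Q=\tfrac12P^\to,\qquad\textup{(iii)}\ P(k)=0\text{ for all }k\ge1 \]
is implied by a constraint on the corresponding sequence variables. Conversely, if the relation holds for finitely supported nonnegative sequences bounded by $2^{-k}/8$, then the constraint can be satisfied with the values $\langle P,0\rangle,\langle Q,0\rangle,\langle R,0\rangle$.
\end{lem}
\begin{proof}
For layered variables $x,y$ and $\{X,Y,Z\}=N$, let $x\xrightarrow{XY}y$ be the constraint
\[ |Z_x|=|Z_y|,\qquad\dd(x,y)\le|X_x|-|X_y|. \]
By~\eqref{eq:tv}, $\dd(x,y)\ge|X_x|-|X_y|+\sum_k(Z_x(k)-Z_y(k))^+$. So the constraint implies $Z_x\le Z_y$, and hence $Z_x=Z_y$. Conversely, it holds for terms of the form $\langle\cdot,\cdot\rangle$ whenever $Z_x=Z_y$ and $X_x\ge X_y$ pointwise.

Let $x,y,z$ represent $P,Q,R$. For (i), take layered variables $v,w$ and impose
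\[ |A_v|=0,\qquad y\xrightarrow{AB}v,\qquad x\xrightarrow{SB}w,\qquad v\xrightarrow{SA}w,\qquad w\xrightarrow{BA}z. \]
These give in turn $B_v=Q$, $A_w=P$, $B_w=Q$, and $R=P+Q$. For the converse take $v=\langle0,Q\rangle$ and $w=\langle P,Q\rangle$.

For (ii), impose $y\equiv_0\frac18A+\frac18B+\frac14S+\frac12a.x$. For (iii), impose $x\equiv_0v+_{1/2}a.\langle0,0\rangle$ with $v$ fresh. As $x$ is layered, this says that all its successors are bisimilar to $\langle0,0\rangle$. In both cases the two directions follow from the definition of $A_x$.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{th:undec}]
Take sequence variables for $P,Q,R,K,K'$, where $K$ and $K'$ vanish at all $k\ge1$. Using Lemma~\ref{lem:seq} and auxiliary sequences, impose
\begin{equation}\label{eq:int}
P+Q=K+Q^\to,\qquad Q+R=K'+R^\to,\qquad|P|\,(2|R|+|Q|)=|Q|^2.
\end{equation}
All these sequences tend to $0$. So the first two equations give $Q(k)=\sum_{j>k}P(j)$ and $R(k)=\sum_{j>k}Q(j)$. It follows that
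\[ |Q|=\sum_jjP(j),\qquad2|R|+|Q|=\sum_jj^2P(j). \]
If $|P|>0$, the third equation says that the distribution $P/|P|$ has variance $0$. Hence $|Q|=n|P|$ for a natural number $n$.

Conversely, let $n$ be a natural number and let $P$ have mass $h$ at $n$ and no other mass. Then~\eqref{eq:int} has a finitely supported nonnegative solution, and all the sequences involved are proportional to $h$. For small $h>0$ they are bounded by $2^{-k}/8$, so the constraint can be satisfied.

Now let $F(n_1,\dots,n_m)$ be a polynomial of degree $D\ge1$ with integer coefficients. Let $\Gamma_F$ consist of $m$ copies of~\eqref{eq:int}, the equations $|P_j|=h$ for a common scalar $h$, and the polynomial equation
\[ h^DF\bigl(|Q_1|/h,\dots,|Q_m|/h\bigr)=0, \]
with denominators cleared. Then $\Gamma_F$ can be satisfied with $h>0$ exactly when $F$ has a zero in $\mathbb N^m$. The equation $h\equiv_0B$ says that $h=0$. So $\Gamma_F\models h\equiv_0B$ exactly when $F$ has no such zero. By Matiyasevich's theorem~\cite{Mat70}, these polynomials do not form a recursively enumerable set.
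\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Equations between Markov chains have finite proofs at their exact distance, and so do equations for every local and compact theory of branching. With hypotheses between variables, new axioms are needed, and we have given a complete set. With arbitrary hypotheses, an effective finitary system cannot be complete.

Theorem~\ref{th:basic} gives finite proofs only up to an arbitrarily small error. They would exist at the exact bound if the infimum over $\mathcal C$ in the minimax argument were always attained. We do not know whether it is, nor whether validity of basic inferences is decidable. Analogues of Theorems~\ref{th:basic} and~\ref{th:undec} for $\lambda<1$ also remain open, as does an extension of Theorem~\ref{th:generic} to unguarded recursion.

\end{document}
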